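\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Iscr}{\mathcal{I}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A super-constant lower bound for asymmetric a priori TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the a priori traveling salesman problem, every city is active independently
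with a given probability, and one looks for a tour whose expected length is
minimum when the inactive cities are skipped. The symmetric version has
constant-factor approximation algorithms, and so does the ordinary asymmetric
TSP. We prove that the asymmetric a priori TSP has none, unless
$\mathrm{P}=\mathrm{NP}$. This holds even if all distances are $0$ or $1$ and
all cities have the same probability. Moreover, every polynomial-time algorithm
has approximation ratio $\Omega(\log\log n)$, unless NP can be solved in time
$n^{O(\log\log\log n)}$. Part of the proof resembles the use of backbones in the ATSP
algorithm of Traub and Vygen.
\end{abstract}

\section{Introduction}

The a priori traveling salesman problem, introduced by Jaillet~\cite{Jai88}
(see also~\cite{BerJO90}), is a basic model of routing under uncertainty.
A driver fixes an order of all potential customers once. On any given day only
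a random subset of them needs service, and the driver visits these in the fixed
order. The goal is to minimize the expected length of the daily route.

For symmetric distances and independent customers, constant approximation
ratios were found by Shmoys and Talwar~\cite{ShmT08} and by Garg, Gupta,
Leonardi, and Sankowski~\cite{GarGLS08}. They were improved by
van Zuylen~\cite{Zuy11} and by Blauth, Neuwohner, Puhlmann, and
Vygen~\cite{BlaNPV23}, who achieved $3.1$ with a randomized algorithm.

For asymmetric distances and no randomness we have the classical ATSP.
Svensson, Tarnawski, and V\'egh~\cite{SveTV20} gave the first constant ratio.
Traub and Vygen~\cite{TraV22} reduced it to $22+\epsilon$, Vygen~\cite{Vyg26}
to less than $15$, and Hajiaghayi and Yun~\cite{HajY26} to less than $12.3$.
Constant ratios have since been obtained for several related problems, among
them directed latency~\cite{BlaM25} and the multi-depot
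version~\cite{ChrT26}.

It is natural to ask whether the two lines of work can be combined.
The closest earlier work is by Christalla, Puhlmann, and Traub~\cite{ChrPT25}.
They showed that in the asymmetric case the best a priori tour can be worse, by
a polynomial factor, than choosing the route after seeing the active customers.
This rules out the usual way of analyzing algorithms, but it is not a
computational barrier: they also achieved a polylogarithmic ratio in
quasi-polynomial time. Whether a constant ratio is possible remained open.
The only inapproximability bounds we are aware of are the constants inherited
from ATSP, such as $\frac{75}{74}$~\cite{KarLS15}.

We answer the question in the negative. Approximating the asymmetric a priori
TSP is NP-hard for every constant factor. Under a slightly stronger assumption
we obtain a lower bound of $\Omega(\log\log n)$, where $n$ is the number of
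cities. Both bounds hold for distances in $\{0,1\}$ with uniform probabilities,
and they carry over to unweighted digraphs.

\section{Outline}

An instance consists of a set $V$ of $n$ vertices, distances
$c:V\times V\to\mathbb{Q}_{\ge0}$ that obey the triangle inequality, and
probabilities $p(v)\in[0,1]$ for $v\in V$. A \emph{tour} $T$ is a cyclic order
of $V$. Let $A\subseteq V$ contain each vertex $v$ independently with
probability $p(v)$; its elements are called \emph{active}. Let $T[A]$ be the
cycle that $T$ induces on $A$, which has no edges if $|A|\le1$. We want to
minimize the expected length of $T[A]$, which is
\begin{equation}\label{eq:cost}
 \cost(T)\ =\ \sum_{u\ne v} c(u,v)\,p(u)\,p(v)\prod_{x\in T(u,v)}(1-p(x)).
\end{equation}
Here the sum is over ordered pairs, and $T(u,v)$ is the set of vertices that
$T$ visits strictly between $u$ and $v$. By~\eqref{eq:cost}, the cost of a
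tour can be computed in polynomial time. Logarithms have base $2$.

Our hard instances have the following form.

\begin{definition}
An \emph{order instance} consists of a set $V$, a strict partial order $\prec$
on $V$, and a number $0<p<1$. Every vertex has probability $p$. We set
$c(u,v):=0$ if $u\prec v$ or $u=v$, and $c(u,v):=1$ otherwise.
For $W\subseteq V$ we denote by $\inc(W)$ the number of unordered pairs of
distinct incomparable vertices in $W$.
\end{definition}

The triangle inequality holds because $\prec$ is transitive. For these
distances the ordinary ATSP is the problem of partitioning $V$ into few chains,
which can be solved in polynomial time. So all the difficulty comes from the
randomness. When $p$ is small, a tour can afford to treat a set with few
incomparable pairs like a chain, and we will see that covering $V$ with such
sets is as hard as a set cover problem. Figure~\ref{fig:steps} shows the
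structure of the proof.

\begin{figure}[ht]
\[
\begin{array}{c}
\boxed{\text{3SAT}}\ \xrightarrow{\ \text{Sec.\,\ref{sect:sets}}\ }\
\boxed{\text{regular set systems}}\ \xrightarrow{\ \text{Sec.\,\ref{sect:orders}}\ }\
\boxed{\text{order instances}}\\[4mm]
\boxed{\text{small cover}}\ \xleftarrow{\ \text{Sec.\,\ref{sect:cover}}\ }\
\boxed{\text{backbone}}\ \xleftarrow{\ \text{Sec.\,\ref{sect:backbone}}\ }\
\boxed{\text{cheap tour}}
\end{array}
\]
\caption{The reduction (top) and the way we decode a tour (bottom).\label{fig:steps}}
\end{figure}

In Section~\ref{sect:sets} we derive a suitable gap version of set cover. This
is the construction of Lund and Yannakakis~\cite{LunY94}, with attention to
some parameters that we need.

In Section~\ref{sect:orders} we arrange many copies of the set system in
levels. Every set links a copy to a copy on the next level, and the target
depends on the set. As a result, the endpoints of a short path determine all
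sets along it. Stacking set cover instances is familiar from the hardness of
asymmetric $k$-center~\cite{ChuXX05}, and using vector labels to make paths
unique is familiar from the hardness of directed routing~\cite{ChuGKT07}.

Sections~\ref{sect:backbone} and~\ref{sect:cover} turn a cheap tour into a
small cover. This part resembles the reduction to vertebrate pairs by
Traub and Vygen~\cite{TraV22}, which refines the backbones
of~\cite{SveTV20}. Given a vertex set $W$, they choose two vertices $u^*$ and
$v^*$ that are far apart, build a backbone from nice paths between them, and
bound the weight of the sets that this backbone misses. They do so in order to
construct a tour. We instead analyze a given tour, and we borrow
their terms ``backbone'' and ``nice path''.

First, the active vertices of the given tour serve as a backbone. It splits
almost all of $V$ into few classes with few incomparable pairs
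(Section~\ref{sect:backbone}). Then, in each short piece $W$ of a class, we
choose two far-apart vertices $u^*$ and $v^*$. The sets visited by a nice path
between them contain most of $W$, and the vertices that they miss are charged
to incomparable pairs (Section~\ref{sect:cover}).

\section{Reducing to regular set systems}\label{sect:sets}

An instance of \emph{label cover} consists of a bipartite graph with sides $X$
and $Y$ and edge set $F$, alphabets $\Sigma_X$ and $\Sigma_Y$, and a map
$\pi_f:\Sigma_X\to\Sigma_Y$ for each $f\in F$. A labeling $\lambda$ gives each
vertex a letter from the alphabet of its side. It \emph{satisfies} the edge
$f=\{x,y\}$, where $x\in X$, if $\pi_f(\lambda(x))=\lambda(y)$. The
\emph{value} of the instance is the largest fraction of the edges that one
labeling satisfies.

The only external result we need is the following standard consequence of the
PCP theorem~\cite{AroXX98,AroS98} and parallel repetition~\cite{Raz98}; see
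Feige~\cite{Fei98}.

\begin{theorem}\label{thm:raz}
There is a constant $\eta>0$ with the following property. Given a 3SAT formula
$\phi$ of size $N$ and an integer $r\ge1$, one can compute in time $N^{O(r)}$
a label cover instance with $|\Sigma_X|=7^r$ and $|\Sigma_Y|=2^r$ in which the
vertices of $X$ have degree $3^r$ and those of $Y$ have degree $5^r$. Its
value is $1$ if $\phi$ is satisfiable and at most $2^{-\eta r}$ otherwise.
\end{theorem}

We may assume that all vertices have the same degree $d=15^r$. To this end,
replace $X$ by $X\times\{1,\dots,3^r\}$ and $Y$ by $Y\times\{1,\dots,5^r\}$,
and replace each edge $\{x,y\}$ by all edges $\{(x,i),(y,j)\}$. Every pair
$(i,j)$ yields a copy of the original instance, and these copies partition the
edges. Hence the value does not change.

\begin{definition}\label{def:system}
A \emph{regular set system} consists of a finite set $U$, an indexed family
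$\Sscr$ of subsets of $U$, positive integers $K,w,q$, and a coloring
$\chi:\Sscr\to\mathbb{Z}_q$ such that
\begin{enumerate}[(i)]\itemsep0pt
\item every member of $\Sscr$ has $w$ elements, and $|U|=Kw$;
\item\label{item:color} for every $S\in\Sscr$, the members of $\Sscr$ that
intersect $S$ (including $S$) have distinct colors.
\end{enumerate}
It is \emph{exact} if $U$ can be partitioned into $K$ members of $\Sscr$.
It is \emph{$\beta$-resistant} if every choice of at most $\beta K$ members
leaves at least $2^{-4\beta-2}\cdot|U|$ elements uncovered.
\end{definition}

\begin{lemma}\label{lemma:sets}
Given a 3SAT formula $\phi$ of size $N$ and an integer $\beta\ge2$, one can
compute in time $N^{O(\log\beta)}\cdot2^{\beta^{O(1)}}$ a regular set system
that is exact if $\phi$ is satisfiable and $\beta$-resistant otherwise.
The numbers $w$ and $q$ depend only on $\beta$, and $q\le\beta^{O(1)}$.
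\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:raz} with the smallest $r$ for which
$2^{-\eta r}\le\frac1{16\beta^2}$, and make the graph $d$-regular. Then
$r=O(\log\beta)$. Let $U:=F\times\{0,1\}^{\Sigma_Y}$. For $x\in X$ and
$a\in\Sigma_X$, and for $y\in Y$ and $b\in\Sigma_Y$, the family $\Sscr$
contains the sets
\[
 S_{x,a}:=\{(f,z)\in U: x\in f,\ z_{\pi_f(a)}=0\}
 \qquad\text{and}\qquad
 S_{y,b}:=\{(f,z)\in U: y\in f,\ z_b=1\}.
\]
Each of them has $w:=d\cdot2^{|\Sigma_Y|-1}$ elements. With $K:=|X|+|Y|$ we
have $|F|=\frac{dK}2$ and thus $|U|=Kw$.

Two members can intersect only if they belong to the same vertex or to
adjacent vertices. So each member intersects at most $\Delta:=(d+1)7^r$
members, itself included. Hence condition~\eqref{item:color} requires its
color to differ from the colors of fewer than $\Delta^2$ others, and a greedy
coloring with $q:=\Delta^2$ colors works.

If $\lambda$ satisfies all edges, the $K$ sets $S_{v,\lambda(v)}$ partition
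$U$. Indeed, for $f=\{x,y\}$ the element $(f,z)$ belongs to the set of $x$ if
$z_{\lambda(y)}=0$, to the set of $y$ if $z_{\lambda(y)}=1$, and to no other.

Now let $\phi$ be unsatisfiable, and let $\Cscr$ consist of at most $\beta K$
members of $\Sscr$. For $v\in X\cup Y$ let $L(v):=\{a: S_{v,a}\in\Cscr\}$.
Call an edge $f=\{x,y\}$ \emph{light} if $|L(x)|+|L(y)|\le4\beta$, and
\emph{consistent} if $\pi_f(L(x))\cap L(y)\ne\emptyset$. We have
\[
 \sum_{\{x,y\}\in F}\bigl(|L(x)|+|L(y)|\bigr)\ =\ d\,|\Cscr|\ \le\ 2\beta|F|,
\]
so at least half of the edges are light. Label each vertex $v$ independently
by a random element of $L(v)$, or arbitrarily if $L(v)$ is empty. A light
consistent edge is satisfied with probability at least $\frac1{4\beta^2}$.
The value is at most $\frac1{16\beta^2}$, so at most a quarter of the edges
are light and consistent.

Therefore at least a quarter of the edges are light and not consistent. For
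such an edge $f=\{x,y\}$, the element $(f,z)$ is uncovered whenever $z$ is $1$
on $\pi_f(L(x))$ and $0$ on $L(y)$. These two sets are disjoint and have at
most $4\beta$ elements in total. So at least a $2^{-4\beta}$ fraction of all
$z$ qualifies.
\end{proof}

\section{Reducing to order instances}\label{sect:orders}

Let $\alpha\ge1$ be an integer; it will be the gap of our reduction. Set
\[
 \beta:=18\alpha,\qquad \delta:=2^{-4\beta-2},\qquad
 h:=\left(\frac{100\alpha}{\delta}\right)^{2}.
\]
Note that $\sqrt h$ is an integer and $h=2^{O(\alpha)}$.

Given a regular set system, we define an order instance $\Iscr$ as follows.
Let $\Gamma:=\mathbb{Z}_q^{\,h}$, with coordinates $0,\dots,h-1$. For an
integer $t$, let $\mathbf{1}_t\in\Gamma$ be the unit vector in coordinate
$t\bmod h$. The vertex set and the probability are
\[
 V:=\{1,\dots,h^2\}\times\Gamma\times U
 \qquad\text{and}\qquad p:=\frac1{hw}.
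\]
The \emph{level} of the vertex $(t,g,e)$ is $t$. We call each set
$\{t\}\times\{g\}\times U$ a \emph{copy} of $U$. For $S\in\Sscr$ we call
\[
 [t,g,S]\ :=\ \{t\}\times\{g\}\times S
\]
a \emph{cell} of this copy.

Let $G$ be the digraph on $V$ that contains, for all $t<h^2$, $g\in\Gamma$,
and $S\in\Sscr$, an edge from every vertex of $[t,g,S]$ to every vertex of
\[
 [\,t+1,\ g+\chi(S)\cdot\mathbf{1}_t,\ S\,].
\]
We say that these edges have \emph{type} $S$. Write $u\prec v$ if $u\ne v$ and
$G$ contains a $u$-$v$-path. Every edge goes up by one level, so $\prec$ is a
strict partial order, and $u\prec v$ implies that $u$ has a smaller level than
$v$. This completes the definition of $\Iscr$.

We will compare the cost of tours to $Q:=K|\Gamma|$. For $n=|V|$ we have
\begin{equation}\label{eq:parameters}
 n=Qh^2w,\qquad \frac Qp=\frac nh,\qquad \frac Q{p^2}=nw.
\end{equation}

\begin{lemma}\label{lemma:yes}
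If the set system is exact, then $\Iscr$ has a tour $T$ with
$\cost(T)\le\frac32Q$.
\end{lemma}

\begin{proof}
Let $\Cscr$ be a partition of $U$ into $K$ members of $\Sscr$. For
$S\in\Cscr$ and $g\in\Gamma$ define a \emph{strand} to be the sequence of the
cells $[t,g_t,S]$ for $t=1,\dots,h^2$, where $g_1:=g$ and
$g_{t+1}:=g_t+\chi(S)\cdot\mathbf{1}_t$. For fixed $S$ and $t$, the map
$g\mapsto g_t$ is a bijection of $\Gamma$. Hence the $Q$ strands partition
$V$. If $u$ and $v$ belong to the same strand and $u$ has the smaller level,
then $u\prec v$.

Let $T$ visit the strands one after the other, each of them cell by cell in
the order of increasing level. Consider an edge $(u,v)$ of $T[A]$ with
$c(u,v)=1$. Either $u$ is the last active vertex of its strand, or $v$ comes
after $u$ in the same cell. There are at most $Q$ edges of the first kind.
The expected number of edges of the second kind is at most
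$Qh^2\binom w2p^2\le\frac Q2$.
\end{proof}

A tour need not stay on one strand, because a path in $G$ can change the type
at every vertex. The purpose of $\Gamma$ is to record these changes. Call a
path in $G$ \emph{nice} if it has at most $h$ edges.

\begin{lemma}\label{lemma:nice}
Let $u^*\prec v^*$ be vertices whose levels differ by at most $h$. Then every
level strictly between them has a cell that contains all vertices $v$ of this
level with $u^*\prec v\prec v^*$.
\end{lemma}

\begin{proof}
Let $u^*=(t,g,e)$ and $v^*=(t+\ell,g',e')$. Every $u^*$-$v^*$-path has
$\ell$ edges and is therefore nice. Let $S_1,\dots,S_\ell$ be the types of the
edges of such a path. Then
\[
 g'-g\ =\ \sum_{j=1}^{\ell}\chi(S_j)\cdot\mathbf{1}_{t+j-1}.
\]
Since $\ell\le h$, the terms affect different coordinates. So the colors
$\chi(S_1),\dots,\chi(S_\ell)$ depend only on $u^*$ and $v^*$.

The same is true for the types. The set $S_1$ contains $e$, and all members of
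$\Sscr$ that contain $e$ have distinct colors by
Definition~\ref{def:system}\,\eqref{item:color}. So $S_1$ is determined.
Suppose $j<\ell$ and $S_j$ is determined. The set $S_{j+1}$ intersects $S_j$,
because the $j$-th and the $(j+1)$-st edge share a vertex. By
\eqref{item:color} again, $S_{j+1}$ is determined by its color.

Now let $v$ have level $t+j$ with $u^*\prec v\prec v^*$. Then $v$ is the head
of the $j$-th edge of some $u^*$-$v^*$-path. So it belongs to the cell
$\bigl[t+j,\ g+\sum_{i=1}^j\chi(S_i)\cdot\mathbf{1}_{t+i-1},\ S_j\bigr]$,
which does not depend on $v$.
\end{proof}

\section{Extracting a backbone}\label{sect:backbone}

The result of this section holds for every order instance. We use one outcome
of the active set as a backbone. The three quantities that we have to control
are all multiples of the same sum, and this sum is bounded by the cost of the
tour.

\begin{lemma}\label{lemma:backbone}
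Let $(V,\prec,p)$ be an order instance with a tour $T$, and let $C>0$ with
$\cost(T)\le C$. Then $V$ can be partitioned into (possibly empty) sets
$Z,V_1,\dots,V_k$ such that
\[
 k\ \le\ 4C+1,\qquad |Z|\ \le\ \frac{8C}p,\qquad
 \sum_{i=1}^k\inc(V_i)\ \le\ \frac{4C}{p^2}.
\]
\end{lemma}

\begin{proof}
Write the vertices as $v_1,\dots,v_n$ in the order of $T$, starting anywhere.
Call a pair $(v_i,v_j)$ with $i<j$ \emph{bad} if $v_i\not\prec v_j$.
By~\eqref{eq:cost},
\[
 \Lambda\ :=\sum_{(v_i,v_j)\text{ bad}}(1-p)^{j-i-1}\ \le\ \frac C{p^2}.
\]
Call $(v_i,v_j)$ \emph{open} if none of $v_{i+1},\dots,v_{j-1}$ is active.
This has probability $(1-p)^{j-i-1}$ and is independent of whether $v_i$ and
$v_j$ are active. Let $N_0$ be the number of open bad pairs. Among them, let
$N_1$ count those with exactly one active vertex and $N_2$ those with two.
Then
\[
 \mathbb{E}[N_0]=\Lambda\le\frac C{p^2},\qquad
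 \mathbb{E}[N_1]\le2p\Lambda\le\frac{2C}p,\qquad
 \mathbb{E}[N_2]=p^2\Lambda\le C.
\]
By Markov's inequality, each of the three variables exceeds four times its
bound with probability at most $\frac14$. So we can fix an active set for which
$N_0\le\frac{4C}{p^2}$, $N_1\le\frac{8C}p$, and $N_2\le4C$.

Let $Z$ be the set of inactive vertices that form an open bad pair with an
active vertex, in either order. Then $|Z|\le N_1$. For each open bad pair
$(v_i,v_j)$ of two active vertices, cut the sequence $v_1,\dots,v_n$ directly
after $v_i$. This gives $k=N_2+1$ intervals. Let $V_1,\dots,V_k$ result from
these intervals by removing $Z$.

It remains to show that every incomparable pair within one set $V_i$ is open
and bad, because then $\sum_i\inc(V_i)\le N_0$. Such a pair is clearly bad.
So let $u,v\in V_i$, with $u$ before $v$, and suppose that there are active
vertices strictly between them. Call these $a_1,\dots,a_\ell$, in the order of
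the sequence. We will show $u\prec v$.

The pairs $(u,a_1),(a_1,a_2),\dots,(a_\ell,v)$ are open, and each contains an
active vertex. If one of them consists of two active vertices, it is not bad,
because we made no cut between $u$ and $v$. If one of them contains an
inactive vertex, this vertex is $u$ or $v$, and the pair is not bad because
$u,v\notin Z$. Hence $u\prec a_1\prec\dots\prec a_\ell\prec v$.
\end{proof}

\section{Computing a cover from the backbone}\label{sect:cover}

We return to the instance $\Iscr$ of Section~\ref{sect:orders}. The next lemma
says that a set of vertices with few incomparable pairs lies mostly in the
cells visited by a single nice path.

\begin{lemma}\label{lemma:block}
Let $W\subseteq V$ be contained in $h$ consecutive levels, and let $s$ be a
positive integer. Then one can select at most one cell in each of these levels
such that the number of vertices of $W$ outside the selected cells is at most
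\[
 2s+\frac{\inc(W)}s.
\]
\end{lemma}

\begin{proof}
If $|W|\le2s$, we select nothing. Otherwise sort $W$ by level, breaking ties
arbitrarily. Let $W_{\rm low}$ consist of the first $s$ vertices,
$W_{\rm high}$ of the last $s$ vertices, and $W_{\rm mid}$ of the rest.

Choose $u^*\in W_{\rm low}$ and $v^*\in W_{\rm high}$ such that each of them is
incomparable to as few vertices of $W_{\rm mid}$ as possible. The pairs between
$W_{\rm low}$ and $W_{\rm mid}$ are different from the pairs between
$W_{\rm mid}$ and $W_{\rm high}$. By averaging, at most $\inc(W)/s$ vertices of
$W_{\rm mid}$ are incomparable to $u^*$ or to $v^*$.

Every other vertex $v\in W_{\rm mid}$ is comparable to both. Its level is at
least that of $u^*$ and at most that of $v^*$, so $u^*\prec v\prec v^*$. If
there is no such vertex, we select nothing. Otherwise $u^*\prec v^*$, and we
select the cells provided by Lemma~\ref{lemma:nice}. They contain all these
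vertices.
\end{proof}

Now we combine the two steps.

\begin{lemma}\label{lemma:no}
If the set system is $\beta$-resistant, then every tour $T$ of $\Iscr$ has
$\cost(T)>2\alpha Q$.
\end{lemma}

\begin{proof}
Suppose that $\cost(T)\le2\alpha Q$. Lemma~\ref{lemma:backbone}
and~\eqref{eq:parameters} yield a partition $Z,V_1,\dots,V_k$ of $V$ with
\begin{equation}\label{eq:classes}
 k\ \le\ 9\alpha Q,\qquad |Z|\ \le\ \frac{16\alpha n}h,\qquad
 \sum_{i=1}^k\inc(V_i)\ \le\ 8\alpha nw.
\end{equation}
Divide the $h^2$ levels into $h$ groups of $h$ consecutive levels. This splits
every $V_i$ into $h$ pieces. Apply Lemma~\ref{lemma:block} with $s:=w\sqrt h$
to each of the $kh$ pieces, and call a vertex \emph{covered} if it lies in one
of the selected cells. By~\eqref{eq:classes} and $n=Qh^2w$, the number of
uncovered vertices is at most
\begin{equation}\label{eq:uncovered}
 |Z|+2s\cdot kh+\frac1s\sum_{i=1}^k\inc(V_i)
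 \ \le\ \frac{16\alpha n}h+\frac{18\alpha n}{\sqrt h}+\frac{8\alpha n}{\sqrt h}
 \ \le\ \frac{42\alpha n}{\sqrt h}
 \ <\ \frac{\delta n}2.
\end{equation}

On the other hand, we selected at most one cell for each set $V_i$ and each
level. So the number of selected cells is at most
$kh^2\le9\alpha K\cdot h^2|\Gamma|$. There are $h^2|\Gamma|$ copies of $U$, and
every cell lies in one of them. Hence at least half of the copies contain at
most $18\alpha K=\beta K$ selected cells. The set system is $\beta$-resistant,
so each of these copies contains at least $\delta|U|$ uncovered vertices. In
total at least $\frac{\delta n}2$ vertices are uncovered, which
contradicts~\eqref{eq:uncovered}.
\end{proof}

\section{The main result}

Lemmas~\ref{lemma:sets}, \ref{lemma:yes}, and~\ref{lemma:no} together give the
following reduction.

\begin{theorem}\label{thm:gap}
There is a constant $\kappa\ge1$ such that the following holds. Given a 3SAT
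formula $\phi$ of size $N\ge2$ and an integer $\alpha\ge1$, one can compute an
order instance and an integer $Q\ge2$ such that
\begin{itemize}\itemsep0pt
\item if $\phi$ is satisfiable, some tour has cost at most $\frac32Q$;
\item if $\phi$ is not satisfiable, every tour has cost more than $2\alpha Q$.
\end{itemize}
The running time, and hence the number of vertices, is at most
$N^{\kappa\log(2\alpha)}\cdot2^{2^{\kappa\alpha}}$. The probability $p$ depends
only on $\alpha$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:sets} with $\beta=18\alpha$ and then the construction of
Section~\ref{sect:orders}. The two statements on the cost are
Lemma~\ref{lemma:yes} and Lemma~\ref{lemma:no}, and $Q\ge K\ge2$. The instance
has $n=h^2q^h|U|$ vertices, where $h=2^{O(\alpha)}$, $q\le\beta^{O(1)}$, and
$|U|\le N^{O(\log\beta)}\cdot2^{\beta^{O(1)}}$. It can be computed from the
set system in time polynomial in $n$ and $|\Sscr|$. Finally, $p=\frac1{hw}$,
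and both $h$ and $w$ depend only on $\alpha$.
\end{proof}

\begin{theorem}\label{thm:main}
The following statements hold for the asymmetric a priori TSP, even if all
distances are $0$ or $1$ and all vertices have the same probability.
\begin{enumerate}[(a)]\itemsep0pt
\item\label{item:constant} For every constant $\alpha\ge1$, there is no
polynomial-time $\alpha$-approximation algorithm unless
$\mathrm{P}=\mathrm{NP}$.
\item\label{item:loglog} There is a constant $\gamma>0$ such that no
polynomial-time algorithm has approximation ratio $\gamma\log\log n$ for all
large $n$, unless
$\mathrm{NP}\subseteq\mathrm{DTIME}\bigl(n^{O(\log\log\log n)}\bigr)$.
No quasi-polynomial-time algorithm has this ratio unless NP can be solved in
quasi-polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that an algorithm has ratio at most $\alpha$ on the instance from
Theorem~\ref{thm:gap}. Then its tour has cost at most $2\alpha Q$ if and only
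if $\phi$ is satisfiable, and we can evaluate this cost by~\eqref{eq:cost}.
For a constant $\alpha$, which we may assume to be an integer, the reduction
runs in polynomial time. This proves~\eqref{item:constant}.

For~\eqref{item:loglog}, let $N$ be large and choose
$\alpha:=\lfloor\frac1\kappa\log\log N\rfloor$. Then
$2^{2^{\kappa\alpha}}\le N$, so the running time of the reduction and $n$ are
both at most $N^{O(\log\log\log N)}$. In particular
$\log\log n\le2\log\log N$. Moreover, $n\ge h$ tends to infinity with $N$.
With $\gamma:=\frac1{3\kappa}$ we have $\gamma\log\log n\le\alpha$. So an
algorithm with ratio $\gamma\log\log n$ decides whether $\phi$ is satisfiable.
A running time that is polynomial in $n$ is at most $N^{O(\log\log\log N)}$,
and one that is quasi-polynomial in $n$ is quasi-polynomial in $N$.
\end{proof}

Zero distances are not essential, and neither is the absence of a depot.

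\begin{corollary}
Statements~\eqref{item:constant} and~\eqref{item:loglog} also hold, possibly
with a smaller $\gamma$,
\begin{itemize}\itemsep0pt
\item if $c$ is the distance function of a strongly connected unweighted
digraph and the probabilities take only the values $0$ and $p$, and
\item if the instance must contain a depot, that is, a vertex with
probability $1$.
\end{itemize}
\end{corollary}

\begin{proof}
For the first claim, let $M:=2nh^2$. Add to $G$ a path with $M$ edges whose
vertices are new and have probability $0$. Add an edge from every vertex of $V$
to the start of this path, and from its end to every vertex of $V$. For
distinct $u,v\in V$, the distance from $u$ to $v$ is now at most $h^2$ if
$u\prec v$, and equal to $M+2$ otherwise. So it lies between $M\cdot c(u,v)$
and $M\cdot c(u,v)+h^2$. Since $T[A]$ has at most $n$ edges, the new cost of a
tour lies between $M\cdot\cost(T)$ and $M\cdot(\cost(T)+\frac12)$, where $T$ is
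its restriction to $V$. Hence the optimum is at most $2MQ$ if $\phi$ is
satisfiable and more than $2\alpha MQ$ otherwise. The number of vertices has
grown only polynomially.

For the second claim, add the depot to the partial order as a new smallest
element. Inserting it into a tour raises the cost by at least $0$ and at most
$1$. As $\frac32Q+1\le2Q$, the gap is still larger than $\alpha$.
\end{proof}

\begin{remark}
If all vertices have probability $p$, then $p^2c(T)\le\cost(T)\le c(T)$ for
every tour $T$, by~\eqref{eq:cost} and the triangle inequality. So the
algorithm of~\cite{TraV22} has ratio $(22+\epsilon)/p^2$, which is a constant
for each fixed $p$. In Theorem~\ref{thm:gap} the probability depends only on
$\alpha$. Hence, unless $\mathrm{P}=\mathrm{NP}$, the best achievable constant
is unbounded as $p$ tends to $0$.
\end{remark}

Our results decide whether a constant ratio exists, but they do not determine
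the best possible ratio. A gap remains between $\Omega(\log\log n)$ and the
polylogarithmic upper bound of~\cite{ChrPT25}. The two logarithms in our bound
have separate causes: the fraction $\delta$ of uncovered elements is
exponentially small in $\alpha$, and the size of $\Gamma$ is exponential in a
polynomial of $1/\delta$. We do not know whether either loss can be avoided,
even for order instances.

\end{document}
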